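\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\TIN}{\mathrm{TIN}}

\begin{document}
\title{Treating Interference as Noise with General Message Sets:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geng, Sun and Jafar proved that, under the standard condition for the optimality of treating interference as noise (TIN), the cross messages of a Gaussian $X$ channel add at most a constant to the sum capacity. We give a short, self-contained proof. From an arbitrary code we read off one transmit power per user, and a single entropy inequality shows that TIN with these powers is within a constant of that code, user by user. The same argument covers all numbers of transmitters and receivers. It needs no cycle bounds, no description of the TIN region, and no deterministic model. For the $K\times K$ channel it also lowers the gap from $K\log_2[K(K+1)]$ to $K\log_2(3K)$ bits when $K\geq 3$.
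\end{abstract}

\section{Introduction}

Power control with Gaussian codebooks, combined with treating interference as noise (TIN), is approximately optimal in a large class of wireless networks. Geng, Naderializadeh, Avestimehr and Jafar \cite{GNAJ} showed that it comes within $\log_2(3K)$ bits per user of the capacity region of a $K$-user interference channel whenever each direct link is at least as strong, in dB, as its strongest incoming and strongest outgoing cross links combined. Geng, Sun and Jafar \cite{GSJ} proved that the same scheme still attains the sum generalized degrees of freedom (GDoF), and the sum capacity up to a constant, in the $X$ channel, where every transmitter has a message for every receiver. The $2\times 2$ case had been studied by Huang, Cadambe and Jafar \cite{HCJ}.

The proof in \cite{GSJ} compares two polyhedra. The inner one is taken from \cite{GNAJ}, where the transmit powers are eliminated by the potential theorem for directed graphs, leaving one inequality for each cycle of users. The outer one is obtained by proving a matching converse for each cycle. When receivers outnumber transmitters, this converse requires a long second argument through a truncated deterministic channel. Later work on parallel, multi-state and cellular networks \cite{SJ,YS,JC,JYCC} also rests on cycle bounds, and we know of no earlier proof of the results of \cite{GSJ} that avoids them.

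In this paper the powers are never eliminated, because \emph{the converse supplies them}. We observe each codeword in Gaussian noise, at the strength of its strongest cross link, and define the power of that user from the entropy of the observation. Fano's inequality then bounds the rate of each user by its TIN rate under these powers, plus a constant (Theorem \ref{thm:user} in Section \ref{sec:results}). Both theorems of \cite{GSJ} follow at once, and nothing from \cite{GSJ} or \cite{GNAJ} is used in the proof.

Several ingredients are borrowed. The side information is the genie signal of Etkin, Tse and Wang \cite{ETW}, which \cite{HCJ,GSJ} also use. Defining a power parameter from an entropy of the code is the device of Bergmans' converse for the Gaussian broadcast channel \cite{Bergmans}, although we do not need the entropy power inequality. That such a genie signal lets a receiver decode a cross message of its own transmitter was used for the $2\times2$ channel by Praneeth Kumar and Bhashyam \cite{KB}. Grouping the rates by transmitter appears in \cite{GSJ} for the case of extra receivers. Our contribution is to combine these ideas so that the converse produces the power allocation.

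\section{Preliminaries}

\subsection{Channel Model}

We use the normalized model of \cite{GSJ}. There are $M$ transmitters and $N$ receivers, with
\begin{equation}
Y_k(t)=\sum_{i=1}^M h_{ki}X_i(t)+Z_k(t),\qquad k\in\{1,\dots,N\}.
\end{equation}
The noise samples are i.i.d.\ $\mathcal{CN}(0,1)$, and each input has average power at most $1$. The complex coefficients have arbitrary phases and power gains
\[
g_{ki}\triangleq|h_{ki}|^2=P^{\alpha_{ki}}\geq1,\qquad P>1,\quad \alpha_{ki}\geq 0 .
\]
Transmitter $i$ has a message $W_{ki}$ of rate $R_{ki}$ for each receiver $k$. The messages are independent and uniform. The capacity region is the closure of the set of achievable rate tuples, and $C_{\Sigma,X}$ is its largest sum rate. The GDoF region consists of the limits $d_{ki}=\lim_{P\to\infty}R_{ki}(P)/\log P$ of tuples in the capacity region, and the sum-GDoF is its largest sum. Logarithms are to base $2$.

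Besides Fano's inequality, data processing, and the fact that conditioning does not increase entropy, we use the following textbook facts \cite{EK} about random vectors in $\mathbb C^n$:
\begin{align}
&h(cA+B)\geq h(A)+n\log|c|^2 &&\text{if $A,B$ are independent and $c\neq0$},\label{eq:sum}\\
&h(A)\leq n\log(\pi e v) &&\text{if } \textstyle\frac1n\sum_{t=1}^n\mathrm{Var}\,A(t)\leq v.\label{eq:maxent}
\end{align}

\subsection{The TIN Scheme and the TIN Condition}

Let $\kappa\triangleq\min\{M,N\}$ and $L\triangleq M-\kappa$. In the TIN scheme only $W_{11},\dots,W_{\kappa\kappa}$ are sent. Transmitter $i\leq\kappa$ uses a Gaussian codebook of power $p_i\in[0,1]$, and the other $L$ transmitters are silent. User $i$ then achieves
\begin{equation}\label{eq:tin}
R_{i,\TIN}(p)=\log\Big(1+\frac{g_{ii}p_i}{J_i}\Big),\qquad J_i\triangleq 1+\sum_{m\leq\kappa,\ m\neq i}g_{im}p_m .
\end{equation}
We write $R_{\Sigma,\TIN}=\max_p\sum_iR_{i,\TIN}(p)$. If $p_i=P^{r_i}$ with $r_i\leq0$, then $R_{i,\TIN}(p)$ is within $\log(2\kappa)$ of $d_{i,\TIN}(r)\log P$, where
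\begin{equation}\label{eq:tingdof}
d_{i,\TIN}(r)=\Big(\alpha_{ii}+r_i-\max_{m\leq\kappa,\ m\neq i}(\alpha_{im}+r_m)^+\Big)^+ .
\end{equation}

The condition of \cite{GNAJ,GSJ} is
\begin{equation}\label{eq:cond}
\alpha_{ii}\geq\max_{k\leq N,\ k\neq i}\alpha_{ki}+\max_{m\leq M,\ m\neq i}\alpha_{im},\qquad\forall i\in\{1,\dots,\kappa\}.
\end{equation}
Empty maxima in (\ref{eq:tingdof}) and (\ref{eq:cond}) are $0$. Let $a_i$ and $b_i$ be $P$ raised to the first and second maximum in (\ref{eq:cond}), respectively. Thus $a_i$ is the largest cross gain leaving transmitter $i$, $b_i$ is the largest cross gain entering receiver $i$, and (\ref{eq:cond}) reads
\begin{equation}\label{eq:cond2}
g_{ii}\geq a_ib_i,\qquad\text{where } a_i\geq 1,\ b_i\geq1.
\end{equation}

\section{Results}\label{sec:results}

The first statement is the main theorem of \cite{GSJ} (Theorem 2 there), with an improved constant.

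\begin{theorem}\label{thm:square}
If $M=N=K$ and (\ref{eq:cond}) holds, then the TIN scheme achieves the sum-GDoF of the $X$ channel, and for every $P>1$,
\[
C_{\Sigma,X}-R_{\Sigma,\TIN}\leq K\log\big(\min\{K(K+1),\,3K\}\big).
\]
\end{theorem}

The second is the extension to unequal numbers of nodes (Theorem 3 of \cite{GSJ} and its footnote), with an explicit gap.

\begin{theorem}\label{thm:rect}
Suppose that an $M\times N$ $X$ channel satisfies (\ref{eq:cond}) after some relabeling of its transmitters and of its receivers. Then the TIN scheme on the $\kappa$ direct links achieves the sum-GDoF, and for every $P>1$,
\[
C_{\Sigma,X}-R_{\Sigma,\TIN}\leq \kappa\log[\kappa(2L+3)].
\]
\end{theorem}

We obtain both from a comparison that holds for each user separately. For $i\leq\kappa$, let $\mathcal W_i$ consist of all messages of transmitter $i$, together with the messages sent to receiver $i$ by the $L$ extra transmitters. Its total rate is
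\[
\hat R_i\triangleq\sum_{k=1}^NR_{ki}+\sum_{l=\kappa+1}^MR_{il}.
\]
Extra transmitters exist only when $N=\kappa$, so every message lies in exactly one $\mathcal W_i$.

\begin{theorem}\label{thm:user}
Assume (\ref{eq:cond}). For every rate tuple in the capacity region of the $X$ channel there are powers $p_i\in[\frac1{1+a_i},1]$, $i\leq\kappa$, such that
\begin{equation}\label{eq:main}
\hat R_i\leq R_{i,\TIN}(p)+\log[\kappa(2L+3)],\qquad\forall i\in\{1,\dots,\kappa\}.
\end{equation}
\end{theorem}

\emph{Remark}: With $M=N=K$ and all cross rates equal to zero, Theorem \ref{thm:user} recovers the $\log(3K)$ gap of \cite{GNAJ} for the whole capacity region of the interference channel.

\begin{example}
With two transmitters and four receivers, $\mathcal W_1=\{W_{11},W_{21},W_{31},W_{41}\}$ and the loss in (\ref{eq:main}) is $\log 6$ bits per user. Further receivers do not increase it, as long as (\ref{eq:cond}) holds. With four transmitters and three receivers, $\mathcal W_1=\{W_{11},W_{21},W_{31},W_{14}\}$ and the loss is $\log 15$ bits per user.
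\end{example}

\section{Proofs}

\subsection{Proof for Theorem \ref{thm:user}}

Fix a code of length $n$ with rates $R_{ki}$. All signals below are vectors in $\mathbb C^n$. By Fano's inequality, $H(W_{ki}|Y_k)\leq n\epsilon_n$ for all $k,i$, where $\epsilon_n\to0$ along any sequence of reliable codes.

\bigskip
\noindent\textbf{Step 1: The powers.}
For $i\leq\kappa$, let $Z_i'$ be a new, independent noise vector with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Define $S_i$ and $p_i$ by
\begin{equation}\label{eq:power}
S_i=\sqrt{a_i}\,X_i+Z_i',\qquad h(S_i)=n\log[\pi e(1+a_i)p_i].
\end{equation}
By (\ref{eq:sum}) and (\ref{eq:maxent}), $n\log(\pi e)\leq h(S_i)\leq n\log[\pi e(1+a_i)]$. Hence $\frac1{1+a_i}\leq p_i\leq1$.

Every other receiver sees transmitter $i$ through a degraded version of $S_i$. This has two consequences: $S_i$ reveals the cross messages of transmitter $i$, and its interference has at least the entropy of a Gaussian signal sent with power $p_i$.

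\begin{lemma}\label{lem}
For every $i\leq\kappa$ and every receiver $k\neq i$,
\begin{align}
H(W_{ki}|S_i)&\leq n\epsilon_n,\label{eq:decode}\\
h(h_{ki}X_i+Z_k)&\geq n\log\big[\pi e\max\{1,g_{ki}p_i\}\big].\label{eq:interf}
\end{align}
\end{lemma}

\noindent\emph{Proof}:
Since $g_{ki}\leq a_i$, we can take an independent vector $U$ with i.i.d.\ $\mathcal{CN}(0,1-g_{ki}/a_i)$ entries. Then $\frac{h_{ki}}{\sqrt{a_i}}S_i+U$ equals $h_{ki}X_i$ plus independent white Gaussian noise of unit variance. It can therefore replace $h_{ki}X_i+Z_k$ without changing the joint distribution with the messages and inputs.

After this replacement, $Y_k$ is a multiple of $S_i$ plus $U+\sum_{m\neq i}h_{km}X_m$, which is independent of $(W_{ki},S_i)$. Data processing gives $H(W_{ki}|S_i)\leq H(W_{ki}|Y_k)\leq n\epsilon_n$. Also, by (\ref{eq:sum}) and (\ref{eq:power}),
\[
h(h_{ki}X_i+Z_k)\geq h(S_i)+n\log\frac{g_{ki}}{a_i}\geq n\log(\pi e\,g_{ki}p_i).
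\]
The same entropy is at least $h(Z_k)=n\log(\pi e)$, which gives (\ref{eq:interf}). \hfill$\Box$

\bigskip
\noindent\textbf{Step 2: One bound for each user.}
Fix $i\leq\kappa$. Choose $j\leq\kappa$, $j\neq i$, to maximize $g_{ij}p_j$, and put
\[
D=\max\{1,g_{ij}p_j\},\qquad V=h_{ii}X_i+h_{ij}X_j+\sum_{l=\kappa+1}^Mh_{il}X_l+Z_i .
\]
(If $\kappa=1$, omit all terms involving $j$, so that $D=1$.)

Each message in $\mathcal W_i$ is either intended for receiver $i$ or covered by (\ref{eq:decode}). Hence $H(\mathcal W_i|S_i,Y_i)\leq MNn\epsilon_n$. The difference $Y_i-V$ involves only the remaining transmitters, so it is independent of $(\mathcal W_i,S_i,V)$. By data processing,
\begin{align}
n(\hat R_i-MN\epsilon_n)&\leq I(\mathcal W_i;S_i,Y_i)\leq I(\mathcal W_i;S_i,V)\nonumber\\
&=h(S_i)+h(V|S_i)-h(S_i,V|\mathcal W_i).\label{eq:fano}
\end{align}
The first term is given by (\ref{eq:power}). For the second, subtract from $V$ a linear estimate of $h_{ii}X_i$. The error
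\[
X_i-\frac{\sqrt{a_i}}{1+a_i}S_i=\frac{X_i-\sqrt{a_i}\,Z_i'}{1+a_i}
\]
has average variance at most $1/(1+a_i)$. The other summands of $V$ are independent of this error and of each other, and consist of the noise and at most $L+1$ signals of gain at most $b_i$. So (\ref{eq:maxent}) gives
\begin{equation}\label{eq:second}
h(V|S_i)\leq h\Big(V-\frac{h_{ii}\sqrt{a_i}}{1+a_i}S_i\Big)\leq n\log\Big[\pi e\Big(\frac{g_{ii}}{1+a_i}+1+(L+1)b_i\Big)\Big].
\end{equation}
For the third term, condition also on $X_i$ and $X_{\kappa+1},\dots,X_M$. Since $\mathcal W_i$ contains no message of transmitter $j$, we get
\begin{equation}\label{eq:third}
h(S_i,V|\mathcal W_i)\geq h(Z_i')+h(h_{ij}X_j+Z_i)\geq n\log(\pi e)+n\log(\pi eD),
\end{equation}
where the last step is (\ref{eq:interf}) for transmitter $j$ and receiver $i$. Substituting (\ref{eq:power}), (\ref{eq:second}) and (\ref{eq:third}) into (\ref{eq:fano}) yields
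\begin{equation}\label{eq:key}
\hat R_i-MN\epsilon_n\leq\log\frac{p_i\big[g_{ii}+(1+a_i)(1+(L+1)b_i)\big]}{D}.
\end{equation}

\bigskip
\noindent\textbf{Step 3: Comparison with TIN.}
This is the only step that uses the TIN condition. From $(a_i-1)(b_i-1)\geq0$ and (\ref{eq:cond2}),
\[
(1+a_i)(1+b_i)+L(1+a_i)b_i\leq 2+2a_ib_i+2La_ib_i\leq2+(2L+2)g_{ii}.
\]
As $p_i\leq1$, the numerator in (\ref{eq:key}) is therefore at most $(2L+3)(1+g_{ii}p_i)$. Each of the $\kappa$ summands of $J_i$ in (\ref{eq:tin}) is at most $D$, so $1\leq J_i\leq\kappa D$. Hence
\[
\hat R_i-MN\epsilon_n\leq\log\frac{\kappa(2L+3)(1+g_{ii}p_i)}{J_i}\leq\log[\kappa(2L+3)]+R_{i,\TIN}(p).
\]
This holds for all $i\leq\kappa$ with the same vector $p$.

Finally, $p$ depends on the code, but it lies in a fixed compact box on which $R_{i,\TIN}$ is continuous. Every tuple in the capacity region is the limit of the rates of a sequence of codes with $\epsilon_n\to0$. Passing to a subsequence along which $p$ converges proves (\ref{eq:main}). \hfill$\Box$

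\subsection{Proof for Theorems \ref{thm:square} and \ref{thm:rect}}

Relabel the nodes so that (\ref{eq:cond}) holds.

\bigskip
\noindent\textbf{The constant gap.}
The sets $\mathcal W_i$ partition the messages, so summing (\ref{eq:main}) over $i$ gives
\[
C_{\Sigma,X}\leq R_{\Sigma,\TIN}+\kappa\log[\kappa(2L+3)].
\]
This is the gap in Theorem \ref{thm:rect}. For $M=N=K$ it equals $K\log(3K)$, and $3K\leq K(K+1)$ when $K\geq2$. For $K=1$ the channel is point-to-point and the gap is zero.

\bigskip
\noindent\textbf{The sum-GDoF.}
Take a point $(d_{ki})$ of the GDoF region, with rates $R_{ki}(P)$. Write the powers given by Theorem \ref{thm:user} as $P^{r_i(P)}$. For $P\geq2$ we have $1+a_i\leq Pg_{ii}$, so $-1-\alpha_{ii}\leq r_i(P)\leq0$. Hence $r(P)$ converges to some $r\leq0$ along a sequence $P\to\infty$. Dividing (\ref{eq:main}) by $\log P$, summing over $i$, and using the continuity of (\ref{eq:tingdof}), we obtain
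\[
\sum_{k,i}d_{ki}\leq\sum_{i=1}^\kappa d_{i,\TIN}(r).
\]
TIN with the fixed power exponents $r$ achieves the right-hand side, so the TIN scheme achieves the sum-GDoF. \hfill$\Box$

\section{Conclusion}

Under the TIN condition, every code for the $X$ channel determines through (\ref{eq:power}) a power allocation with which TIN is within a constant of that code. This gives the results of \cite{GSJ} for all $M$ and $N$ by one argument.

The individual and cycle bounds, though not needed above, are also consequences of (\ref{eq:key}). Its numerator is at most $(2L+5)g_{ii}p_i$, and its denominator is at least $1$ and at least $g_{im}p_m$ for every $m\leq\kappa$, $m\neq i$. The first choice gives $\hat R_i\leq\log g_{ii}+O(1)$. With the second, adding the bounds around a cycle of users cancels the powers and leaves the cycle bound for the rates $\hat R_i$. We make no claim that the constant in Theorem \ref{thm:user} is the best possible.

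\end{document}
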